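\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{The Ext condition and the surgery conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Teichner found a homological condition under which a knot bounds a topological slice disc with group $BS(1,2)$, and Conway derived from it a criterion for double sliceness. We prove that, for the single group $\langle x,y\mid x^3=y^7\rangle$, the analogue of either criterion is equivalent to the $4$-dimensional topological surgery conjecture for all fundamental groups. We also prove that if a knot bounds a slice disc whose group has no nonabelian free subgroup, then it has trivial Alexander polynomial or satisfies the original Friedl--Teichner condition.
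\end{abstract}
\maketitle

\section{Introduction}

A locally flat disc $D\subset D^4$ bounded by a knot $K$ is \emph{$\Gamma$-homotopy ribbon} if its \emph{group} $\pi_1(D^4\setminus D)$ is isomorphic to $\Gamma$ and $\pi_1(S^3\setminus K)$ surjects onto it. Homological conditions are known to produce such discs for two groups. For $\Gamma=\Z$, Freedman's condition is that the Alexander polynomial be trivial \cite{Freedman,FQ}. For the Baumslag--Solitar group $BS(1,2)$, Friedl and Teichner's condition is the vanishing of an Ext group \cite{FT}; see also \cite{CP}. By combining two Friedl--Teichner discs, Conway obtained a criterion for a knot to be \emph{doubly slice}, that is, a cross-section of an unknotted sphere in $S^4$ \cite{Conway}.

These results use topological surgery, which is available because $\Z$ and $BS(1,2)$ are solvable. No other group of a ribbon disc is solvable. Friedl and Teichner nevertheless conjectured that their condition, applied to arbitrary ribbon disc groups, characterises slice knots. This article determines what is involved in extending the criteria to other groups. For one particular torus knot group, doing so is equivalent to solving every $4$-dimensional surgery problem (Theorem~\ref{thm:Main}). Groups without free subgroups, on the other hand, lead to no new slice knots at all (Theorem~\ref{thm:NoFree}).

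\subsection{The two criteria for a torus knot group}

Let $M_L$ denote the $0$-surgery on a knot or link $L$. An epimorphism $\phi\colon\pi_1(M_K)\twoheadrightarrow\Gamma$ \emph{satisfies the Ext condition} if
$$\Ext^1_{\Z[\Gamma]}\bigl(H_1(M_K;\Z[\Gamma]_\phi),\Z[\Gamma]\bigr)=0.$$
A slice disc with exterior $X$ \emph{induces} $\phi$ if some isomorphism $\pi_1(X)\cong\Gamma$ identifies $\pi_1(M_K)\to\pi_1(X)$ with $\phi$. Two epimorphisms $\phi_1,\phi_2$ are \emph{complementary} if $\pi_1(M_K)/(\ker\phi_1\cdot\ker\phi_2)\cong\Z$. Conway's criterion concerns a complementary pair of epimorphisms onto $BS(1,2)$.

The \emph{surgery conjecture} is the following assertion about degree one normal maps from a compact $4$-manifold to a Poincar\'e pair with arbitrary fundamental group $\pi$. If such a map is a $\Z[\pi]$-homology equivalence on the boundary and has trivial surgery obstruction, then it is normally bordant rel.\ boundary to a homotopy equivalence.

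Our main result involves the group
$$G:=\langle x,y\mid x^3=y^7\rangle.$$
This is the group of the torus knot $T:=T_{3,7}$, and also of the usual ribbon disc for $T\#-T$.

\begin{theorem}\label{thm:Main}
The following statements are equivalent:
\begin{enumerate}
\item The surgery conjecture holds.
\item Every knot $K$ that admits an epimorphism $\pi_1(M_K)\twoheadrightarrow G$ satisfying the Ext condition is $G$-homotopy ribbon.
\item Whenever $\phi_1,\phi_2\colon\pi_1(M_K)\twoheadrightarrow G$ are complementary and satisfy the Ext condition, the knot $K$ divides an unknotted sphere in $S^4$ into discs that induce $\phi_1$ and $\phi_2$.
\end{enumerate}
\end{theorem}

Statements (2) and (3) are the theorems of Friedl--Teichner and Conway with $G$ in place of $BS(1,2)$. That they follow from (1) is essentially due to those authors. The converse is the new part. Casson and Freedman reduced the surgery conjecture to slicing problems for links \cite{CF}, and we are not aware of an earlier reduction to a problem about knots. Freedman conjectured that surgery fails in general \cite{FreedmanDisk}. By Theorem~\ref{thm:Main}, a failure for any group yields a classical knot for which the Friedl--Teichner criterion is false.

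The proof converts each link slicing problem into a problem about one explicit knot. Good boundary links and free sliceness are recalled in Section~\ref{sub:Links}.

\begin{theorem}\label{thm:Universal}
For every good boundary link $L$ there is a knot $K_L$, with complementary epimorphisms $\phi_1,\phi_2\colon\pi_1(M_{K_L})\twoheadrightarrow G$ satisfying the Ext condition, such that:
\begin{enumerate}
\item $K_L$ bounds a disc inducing $\phi_1$ if and only if $L$ is freely slice, and in this case $K_L$ is doubly slice;
\item if $K_L$ is doubly slice, then $L$ is slice in a rational homology ball.
\end{enumerate}
\end{theorem}

The second item makes no assumption on the discs. Thus even the weakest form of Conway's criterion for $G$, which only asserts double sliceness, would slice the Whitehead double of the Borromean rings in a rational homology ball.

\begin{proof}[Proof of Theorem~\ref{thm:Main} assuming Theorem~\ref{thm:Universal}]
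Suppose that (1) holds. By Proposition~\ref{prop:Sufficient}, every epimorphism onto $G$ that satisfies the Ext condition is induced by a disc, and (2) follows. Two discs that induce complementary epimorphisms form a sphere with group $\Z$ by van Kampen's theorem. Such a sphere is unknotted \cite[Section 11.7]{FQ}, and (3) follows.

Suppose that (2) or (3) holds. Then each $K_L$ bounds a disc inducing $\phi_1$; in the case of (2) this uses Proposition~\ref{prop:Pin}. Hence every good boundary link is freely slice, and Theorem~\ref{thm:CF} gives (1).
\end{proof}

\begin{remark}
Here is the idea behind Theorem~\ref{thm:Universal}. We tie a link $L$ into the doubly slice knot $T\#-T$, using the string link infection of \cite{CFT}. The $21$-fold cyclic cover of $S^1\times S^3$ then contains $21$ copies of $L$. Since the monodromy of $T$ is periodic, this cover also contains many embedded tori, which become spheres after one surgery. We choose spheres that run through all the strands of one copy of $L$ and through at most one strand of every other copy. These spheres turn into slice discs for $L$. The device of passing to a cover and discarding components is borrowed from the covering link calculus of \cite{CO,CK}.

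We do not decide the surgery conjecture. Nor do we decide the weaker assertion that the Ext condition implies sliceness, with no control on the group of the disc.
\end{remark}

\begin{question}
Does Theorem~\ref{thm:Main} hold with $G$ replaced by the trefoil group, or by $BS(2,3)$?
\end{question}

\subsection{Disc groups without free subgroups}

The groups for which surgery has been established are all amenable \cite{FQ,FreedmanTeichner,KQ}. One could hope to find new slice knots by using amenable groups that are not groups of ribbon discs. Our second result rules this out.

\begin{theorem}\label{thm:NoFree}
A knot $K$ bounds a slice disc whose group has no nonabelian free subgroup if and only if either $\Delta_K\doteq1$ or some epimorphism $\pi_1(M_K)\twoheadrightarrow BS(1,2)$ satisfies the Ext condition. In particular, such a knot is homotopy ribbon.
\end{theorem}

The disc is not assumed to be homotopy ribbon. As a consequence, the converse to Conway's criterion \cite[Theorem 1.2]{Conway} remains true far beyond metabelian groups, and its hypothesis on the Alexander module $\mathcal A_K$ becomes part of the conclusion.

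\begin{corollary}\label{cor:NoFree}
The following statements are equivalent:
\begin{enumerate}
\item The knot $K$ divides an unknotted sphere into two discs whose groups have no nonabelian free subgroup.
\item Either $\Delta_K\doteq1$, or $\mathcal A_K\cong\Lambda/(t-2)\oplus\Lambda/(t^{-1}-2)$ and both epimorphisms onto $BS(1,2)$ obtained by killing a summand satisfy the Ext condition.
\end{enumerate}
\end{corollary}

\subsection*{Organisation}
Section~\ref{sec:Background} reviews good boundary links and the Ext condition for $G$. Theorem~\ref{thm:Universal} is proved in Section~\ref{sec:Main}. Section~\ref{sec:NoFree}, which is independent of the previous two, proves Theorem~\ref{thm:NoFree} and its corollary.

\subsection*{Conventions}
Manifolds are topological, compact and oriented, and submanifolds are locally flat. We write $\Lambda:=\Z[t^{\pm1}]$, and $F_k$ denotes the free group of rank $k$. We repeatedly use that a simply connected $4$-manifold with boundary $S^3$ and Euler characteristic $1$ is homeomorphic to $D^4$ \cite{Freedman}. It implies the following. Suppose that $\partial X=M_L$ for a $k$-component link $L$, that $\chi(X)=1-k$, and that the meridians normally generate $\pi_1(X)$. Then $X$ is the exterior of slice discs for $L$, namely the cocores of $2$-handles attached along the meridians.

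\section{Background}\label{sec:Background}

\subsection{Good boundary links}\label{sub:Links}

A $k$-component link $L$ is a \emph{good boundary link} if there is a homomorphism $\pi_1(M_L)\to F_k$ that has perfect kernel and takes some system of meridians to a basis. Untwisted Whitehead doubles of links with vanishing linking numbers are examples. A link is \emph{freely slice} if it bounds disjoint discs in $D^4$ whose exterior has a free fundamental group generated by meridians of the link.

\begin{theorem}[{\cite{CF}, \cite[Section 12.3]{FQ}}]\label{thm:CF}
If every good boundary link is freely slice, then the surgery conjecture holds.
\end{theorem}

Let $S^3=U\cup U^c$ be the standard genus $k$ Heegaard splitting. We view $U$ as a neighbourhood of $k$ framed circles, its \emph{loops}, joined by \emph{arcs} to a basepoint. The \emph{cores} of $U^c$ form an unlink that has the loops as meridians.

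\begin{construction}\label{cons:Infection}
Let $L$ be a good boundary link with $k$ components. Join its components to a basepoint along the arcs that define the chosen meridians. A neighbourhood of the resulting graph is a copy of $U^c$ whose cores form the $0$-framed link $L$. Its complement is a string link exterior $E_L$ with $\partial E_L=\partial U$, and
$$S^3=E_L\cup U^c,\qquad M_L=E_L\cup-U.$$
Since $U$ is aspherical, the homomorphism to $F_k=\pi_1(U)$ is realised by a map $E_L\to U$ that is the identity on the boundary. Given an embedding of $U$ in a $3$-manifold $M$, we set
$$M(L):=(M\setminus\operatorname{int}U)\cup E_L$$
and obtain a degree one map $f\colon M(L)\to M$.
\end{construction}

\begin{lemma}\label{lem:Acyclic}
The map $f$ induces an isomorphism on homology for every local coefficient system on $M$, and a surjection with perfect kernel on fundamental groups. Every component of $L$ has Alexander polynomial one.
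\end{lemma}
\begin{proof}
We have $H_1(M_L;\Z[F_k])=0$. By duality, the degree one map $M_L\to U\cup-U$ is therefore a $\Z[F_k]$-homology equivalence. By Mayer--Vietoris, so is $E_L\to U$. Its algebraic mapping cone is thus contractible, and the statement on homology follows by excision. Taking coefficients in $\Z[\pi_1(M)]$ gives the statement on fundamental groups. For the last assertion, let $M$ be the exterior of one core of $U^c$. This is a solid torus, and $M(L)$ is the exterior of the corresponding component of $L$.
\end{proof}

An embedding of $U$ in $S^3$ is \emph{unknotted} if its loops bound disjoint discs that induce the framings and miss the arcs. In this case $S^3(L)\cong S^3$. A link $J$ disjoint from $U$ then becomes a link $J(L)\subset S^3$ with $M_{J(L)}=M_J(L)$.

Any $0$-framed unlink in $S^3\setminus J$ forms the loops of an unknotted $U$, and the homotopy classes of the arcs in $S^3\setminus J$ can be prescribed. Indeed, an arc can be pushed off a spanning disc, across its boundary, without crossing $J$.

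\subsection{The Ext condition for $G$}

The group $G$ has a finite $2$-dimensional classifying space $BG$ with the homology of a circle. It is residually finite, its commutator subgroup is free, and $H^i(G;\Z[G])=0$ for $i\neq2$. The next two results adapt arguments of \cite{FT,CP} to this group.

\begin{lemma}\label{lem:Necessary}
Let $X$ be a $4$-manifold with connected boundary, $\pi_1(X)\cong G$ and $\chi(X)=0$. If $\pi_1(\partial X)\to\pi_1(X)$ is onto, then $\Ext^1_{\Z[G]}(H_1(\partial X;\Z[G]),\Z[G])=0$.
\end{lemma}
\begin{proof}
By duality, $H^3(X)$ and $H^4(X)$ vanish for all local coefficients. Hence $C_*(X;\Z[G])$ is chain equivalent to a complex of finitely generated stably free modules in degrees at most $2$. By Schanuel's lemma, $\pi_2(X)$ is stably free of rank $\chi(X)-\chi(BG)=0$. It therefore vanishes, by Kaplansky's theorem, and $X$ is aspherical. It follows that
$$H_1(\partial X;\Z[G])\cong H_2(X,\partial X;\Z[G])\cong\overline{H^2(G;\Z[G])}.$$
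The cochain complex of $BG$ is a free resolution of $H^2(G;\Z[G])$. Dualising it identifies the Ext group with $H_1(G;\Z[G])=0$.
\end{proof}

\begin{proposition}\label{prop:Sufficient}
If the surgery conjecture holds, then every epimorphism $\phi\colon\pi_1(M_K)\twoheadrightarrow G$ that satisfies the Ext condition is induced by a slice disc.
\end{proposition}
\begin{proof}
Set $M:=M_K$ and $H:=H_1(M;\Z[G])$. We first check that $\Hom(H,\Z[G])=0$. The groups $G_n:=G/G^{(n)}$ are poly-torsion-free-abelian. The outer terms of the exact sequence
$$H_2(G;\Z[G_n])\to\Z[G_n]\otimes_{\Z[G]}H\to H_1(M;\Z[G_n])$$
are torsion \cite[Section 2]{COT}. So every homomorphism $H\to\Z[G]$ becomes zero in each $\Z[G_n]$, and it vanishes because $\bigcap_n G^{(n)}=1$.

The universal coefficient spectral sequence now gives $H^1(M;\Z[G])=0$, and hence $H_2(M;\Z[G])=0$. Together with the Ext condition, it then shows that $H^2(G;\Z[G])\to H^2(M;\Z[G])$ is an isomorphism. Consequently, cap product with the generator of $H_4(BG,M)\cong H_3(M)$ is an isomorphism
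$$H^i(BG;\Z[G])\to H_{4-i}(BG,M;\Z[G])$$
for $i=2$. In the other degrees both sides vanish. Thus $(BG,M)$ is a Poincar\'e pair.

Duality over $\Lambda$ gives $\Delta_K\doteq\Delta_T^2$, so $K$ has trivial Arf invariant. This invariant detects $\Omega_3^{\mathrm{spin}}(BG)\cong\Omega_3^{\mathrm{spin}}(S^1)\cong\Z/2$. A spin nullbordism of $M$ over $BG$ is stably parallelisable and defines a degree one normal map to $(BG,M)$.

As $G$ is a CAT(0) group, $\operatorname{Wh}(G)=0$ and $L_4(\Z[G])\cong L_4(\Z)\oplus H_2(G;\Z/2)=L_4(\Z)$ \cite{BL}. We can therefore kill the surgery obstruction by connected sums with $\pm E_8$. The surgery conjecture provides a manifold $X\simeq BG$ with boundary $M$. The meridian normally generates $G$, so $X$ is the exterior of the required disc.
\end{proof}

\section{From knots to links}\label{sec:Main}

Subsection~\ref{sub:Test} describes a general way to recover slice discs for a link from a finite cover. We apply it twice. Subsection~\ref{sub:Two} passes from links with $k$ components to links with two, and Subsection~\ref{sub:Knot} passes from these to knots.

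\subsection{Test configurations}\label{sub:Test}

Let $N$ be a $4$-manifold with connected boundary such that $\pi_1(\partial N)\to\pi_1(N)$ is onto. Fix an embedding $U\subset\partial N$ of the genus $k$ handlebody and a good boundary link $L$ with $k$ components.

\begin{definition}
An \emph{$L$-model} of $N$ is a $4$-manifold $X$ with $\partial X=(\partial N)(L)$ and $\chi(X)=\chi(N)$, together with an isomorphism $\pi_1(X)\cong\pi_1(N)$ that identifies $\pi_1(\partial X)\to\pi_1(X)$ with
$$\pi_1(\partial X)\xrightarrow{f_*}\pi_1(\partial N)\to\pi_1(N).$$
\end{definition}

\begin{lemma}\label{lem:Model}
If $L$ is freely slice, then $N$ has an $L$-model.
\end{lemma}
\begin{proof}
Let $W$ be the exterior of the discs, so that $\partial W=E_L\cup-U$. The surjection $\pi_1(M_L)\to\pi_1(W)$ kills every perfect subgroup. It thus factors through a surjection $F_k\to\pi_1(W)$ between free groups of rank $k$, which must be an isomorphism. Hence $\pi_1(U)\cong\pi_1(W)$. Since also $\chi(W)=\chi(U)$, the manifold $N\cup_UW$ is an $L$-model.
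\end{proof}

The following structure makes the converse true.

\begin{definition}\label{def:Test}
A \emph{test configuration} for $(N,U)$ consists of
\begin{itemize}
\item a finite cover $\widetilde N\to N$ in which $U$ lifts to disjoint copies $U_0,U_1,\ldots$ of itself;
\item a decomposition $S^4=\widetilde N\cup_\partial Y$;
\item disjoint discs in $Y$ that are bounded by the loops of the $U_j$ and induce their framings;
\item disjoint spheres $S=S_1\cup\cdots\cup S_k$ in the interior of $Y$, transverse to the discs.
\end{itemize}
These are subject to two conditions:
\begin{enumerate}
\item[(i)] the $l$-th disc of $U_0$ meets $S$ in exactly one point, which lies on $S_l$, and the loops of $U_0$ form a free basis of $\pi_1(S^4\setminus S)$;
\item[(ii)] for each $j\neq0$, the discs of $U_j$ meet $S$ in at most one point altogether.
\end{enumerate}
\end{definition}

\begin{construction}\label{cons:Balls}
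Let $Y$ be a $4$-manifold, and let $U_j\subset\partial Y$ be disjoint copies of $U$ whose loops bound disjoint discs in $Y$ inducing the framings. A neighbourhood of the union of $U_j$ and its discs is a $4$-ball $B_j$ with $\partial B_j=U_j\cup U_j^c$. Write $Y^0$ for the closure of $Y\setminus\bigcup_jB_j$.

Let $B_j'$ be a $4$-ball with boundary $E_L\cup U_j^c$, and glue it to $Y^0$ along $U_j^c$. The result is
$$Y(L):=Y^0\cup\bigcup_jB_j'.$$
Its boundary is obtained from $\partial Y$ by replacing every $U_j$ with $E_L$. The degree one map between the boundaries extends to a homotopy equivalence $Y(L)\to Y$ that is the identity on $Y^0$.
\end{construction}

\begin{lemma}\label{lem:Discs}
Given a test configuration, let $\widetilde X$ be any $4$-manifold with the same boundary as $Y(L)$. Then $L\subset\partial B_0'$ bounds disjoint discs in $(\widetilde X\cup Y(L))\setminus\operatorname{int}B_0'$.
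\end{lemma}
\begin{proof}
Each intersection of $S$ with the $l$-th disc of $U_j$ contributes a small transverse disc to $S\cap B_j$. Its boundary is the $l$-th core of $U_j^c$. In the sphere $\partial B_j'$, this core is the $l$-th component of $L$.

By conditions (i) and (ii), the planar surfaces $S_l\cap Y^0$ therefore meet $\partial B_0'$ in the link $L$, one component each. They meet any other $\partial B_j'$ in at most one knot, which is a component of $L$. This knot has Alexander polynomial one by Lemma~\ref{lem:Acyclic}, so it bounds a disc in $B_j'$ with group $\Z$ \cite[Section 11.7]{FQ}. Capping off the planar surfaces with these discs proves the lemma.
\end{proof}

\begin{proposition}\label{prop:Test}
If $(N,U)$ admits a test configuration, then $N$ has an $L$-model if and only if $L$ is freely slice.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:Model}. For the other, let $X$ be an $L$-model and let $\widetilde X$ be its cover corresponding to $\widetilde N$. Then $\partial\widetilde X=\partial Y(L)$.

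Both $\widetilde X$ and $\widetilde N$ meet $Y^0$ in the connected manifold $M^0:=\partial\widetilde N\setminus\bigcup_j\operatorname{int}U_j$. By the definition of a model, the maps from $\pi_1(M^0)$ to $\pi_1(\widetilde X)\cong\pi_1(\widetilde N)$ agree. Van Kampen's theorem thus gives
\begin{align*}
\pi_1(\widetilde X\cup Y^0)&\cong\pi_1(\widetilde N\cup Y^0)=1,\\
\pi_1\bigl((\widetilde X\cup Y^0)\setminus S\bigr)&\cong\pi_1\bigl((\widetilde N\cup Y^0)\setminus S\bigr)\cong\pi_1(S^4\setminus S).
\end{align*}
The last isomorphism holds because $S$ meets each $B_j$ in a trivial system of discs. The closed manifold $\widetilde X\cup Y(L)$ is therefore simply connected, and it has the same Euler characteristic as $S^4$. Hence the complement of $\operatorname{int}B_0'$ is a $4$-ball.

It remains to compute the group of the discs from Lemma~\ref{lem:Discs}. Fix $j\neq0$. If $S$ misses $B_j$, then adding $B_j'$ has no effect on the fundamental group. Otherwise we add a disc complement with group $\Z$, along the complement in $\partial B_j'$ of some component $L_l$. The group of this knot is generated by $\pi_1(E_L)$, whose map to $\pi_1(\widetilde X)$ factors through $\pi_1(U_j)$. All loops of $U_j$ but the $l$-th are nullhomotopic in $U_j^c\setminus L_l$. So the knot group already has cyclic image in $\pi_1((\widetilde X\cup Y^0)\setminus S)$, and again the fundamental group does not change.

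The slice discs for $L$ thus have group $\pi_1(S^4\setminus S)$. By (i) it is freely generated by the loops of $U_0$, which are meridians of $L$.
\end{proof}

\subsection{Reduction to two components}\label{sub:Two}

\begin{proposition}\label{prop:Two}
For every good boundary link $L$ there is a $2$-component good boundary link $L'$ that is freely slice if and only if $L$ is. Moreover, if $L'$ is slice in a rational homology ball, then so is $L$.
\end{proposition}
\begin{proof}
Let $O$ be the $2$-component unlink, with meridians $u$ and $v$. Write $S^4=N\cup Z$, where $N$ is the exterior of the standard discs for $O$ and $Z$ is the $0$-trace. The trace contains a trivial link of spheres $S_u\cup S_v$, and $\pi_1(N)=\pi_1(S^4\setminus(S_u\cup S_v))$ is free on $u,v$.

Let $k$ be the number of components of $L$, and put $a_l:=2^l$ for $1\le l\le k$. Choose an unknotted $U\subset S^3\setminus O$ whose loops are parallel meridians of the first component, with arcs such that the $l$-th loop represents $v^{a_l}uv^{-a_l}$. The loops bound parallel copies of the cocore of the first $2$-handle of $Z$. Each of these discs meets $S_u$ once and misses $S_v$. Set $L':=O(L)$. This is a good boundary link by Lemma~\ref{lem:Acyclic}.

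Fix $m>2^{k+1}$. The $m$-fold cyclic cover of $S^4$ branched along $S_v$ is again $S^4$. It decomposes as $\widetilde N\cup Y$, where $\widetilde N$ covers $N$. The preimage of $S_u$ consists of spheres $S^{(j)}$, for $j\in\Z/m$. The group of their complement is freely generated by the meridians $v^juv^{-j}$. The $l$-th disc of the lift $U_j$ meets only $S^{(j+a_l)}$.

Set $S_l:=S^{(a_l)}$. Condition (i) of Definition~\ref{def:Test} then holds. So does (ii), because the differences $a_l-a_{l'}$ with $l\neq l'$ are pairwise distinct modulo $m$. We have thus built a test configuration for $(N,U)$.

An $L$-model of $N$ is the exterior of discs that freely slice $L'$. Conversely, such an exterior is an $L$-model, by the argument of Lemma~\ref{lem:Model}. The first assertion now follows from Proposition~\ref{prop:Test}.

Finally, suppose that $L'$ is slice in a rational homology ball, and let $X$ be the exterior of the discs. Choose $m$ to be a prime so large that this ball is a $\Z/m$-homology ball. By Mayer--Vietoris, $X\cup Z(L)$ is a $\Z/m$-homology sphere. It contains $S_v$, and its $m$-fold cyclic cover branched along $S_v$ has the form $\widetilde X\cup Y(L)$. As $m$ is prime, this cover is a $\Z/m$-homology sphere, by the usual argument from \cite{CG}. Lemma~\ref{lem:Discs} completes the proof.
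\end{proof}

\subsection{Proof of the main theorem}\label{sub:Knot}

We use the following model for the double slicing of $R:=T\#-T$, a fact that goes back to Zeeman \cite{Zeeman}.

\begin{construction}\label{cons:Torus}
View $T$ as the zero set of $z^3+w^7$ in $S^3\subset\mathbb C^2$. It is an orbit of the circle action $s\cdot(z,w)=(s^7z,s^3w)$. This action fibres the exterior $E_T$, with fibre $\Sigma=\{z^3+w^7>0\}\cap E_T$ and monodromy
$$\rho(z,w)=(e^{2\pi i/3}z,e^{2\pi i/7}w).$$
Note that $\rho$ has order $21$. Thicken $\Sigma$ along the circle action to a $\rho$-invariant handlebody $H_2\cong\Sigma\times I$. The closure $H_1$ of its complement is an invariant neighbourhood of the opposite fibre.

Let $N_i$ be the mapping torus of $\rho|_{H_i}$, and let $M$ be their common boundary. Then $N_1\cup_MN_2\cong S^1\times S^3$, and $\pi_1(M)$ surjects onto $\pi_1(N_i)\cong G$ for $i=1,2$. Moreover $N_2\cong E_T\times I$ is the exterior of the usual ribbon disc for $R$, so that $M\cong M_R$.

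The fibre $\Sigma$ has the spine $\Theta=\{z^3\geq0,\ w^7\geq0\}$. This is the join of three points on the circle $w=0$ with seven points on the circle $z=0$. We label its edges by $\Z/3\times\Z/7$. Then $\rho$ acts by adding $(1,1)$, so it permutes the edges simply transitively.

The knot $T$ lies on the torus $\mathbb T=\{|z|^3=|w|^7\}$. The intersection $\Sigma\cap\mathbb T$ consists of $21$ arcs. Each of them spans the annulus $\mathbb T\cap E_T$ and crosses one edge of $\Theta$ once. Fix one such arc $\tau$ and consider the disc
$$\Delta:=\tau\times I\subset H_2\subset N_2.$$
\end{construction}

\begin{lemma}\label{lem:Unknot}
The identification $M\cong M_R$ can be chosen so that $\partial\Delta$ is an unknot in $S^3$ that misses $R$, and on which $\Delta$ induces the $0$-framing.
\end{lemma}
\begin{proof}
Since $3\cdot2-7\cdot1=-1$, there is an unknotted curve $c\subset\mathbb T$, of type $(1,2)$, that crosses $T$ exactly once. Remove a small ball around the crossing point. What remains is a ball $B$ containing a knotted arc $\alpha=T\cap B$ and a trivial arc $\tau'=c\cap B$. The ribbon disc is $\alpha\times I\subset B\times I$, and $E_T=B\setminus\nu(\alpha)$.

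Both $\tau$ and $\tau'$ span the annulus $\mathbb T\cap E_T$, so they are properly isotopic in $E_T$. Hence an ambient isotopy of $N_2$ takes $\Delta$ to $\tau'\times I$. The latter is a standard disc in $B\times I$ whose boundary misses $R$.
\end{proof}

\begin{lemma}\label{lem:TestTorus}
There is an unknotted genus $2$ handlebody $U\subset S^3\setminus R$, whose loops bound parallel copies $\Delta_1,\Delta_2$ of $\Delta$, such that $(N_1,U)$ admits a test configuration.
\end{lemma}
\begin{proof}
The $21$-fold cyclic cover of $N_1\cup N_2$ is $S^3\times S^1$, and $\widetilde N:=H_1\times S^1$ covers $N_1$. Each lift of $\Delta_l$ lies in a level $H_2\times\{\theta\}$, where it is a meridian disc of an edge of $\Theta$. Every edge occurs for exactly one lift.

Consider the two $4$-cycles and the two edges
$$\gamma_1=\{0,1\}\times\{0,1\}\ni e_1=(1,0),\qquad\gamma_2=\{0,2\}\times\{2,3\}\ni e_2=(2,3).$$
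The cycles share only the vertex $p$ labelled $0\in\Z/3$. In the join $S^3=S^1*S^1$ they bound the discs $\{0,1\}*[0,1]$ and $\{0,2\}*[2,3]$, which also meet only at $p$. Outside a small ball $B_p$ around $p$, they therefore form a trivial tangle.

Replace $B_p\times S^1$ with $S^2\times D^2$. This turns $S^3\times S^1$ into $S^4=\widetilde N\cup Y$, and it turns the tori $\gamma_l\times S^1$ into the spun spheres $S_1,S_2\subset Y$ of the tangle. The group
$$\pi_1(S^4\setminus S)\cong\pi_1(S^3\setminus(\gamma_1\cup\gamma_2))$$
is freely generated by a meridian of $S_1$ and a meridian of $S_2$. A lift of $\Delta_l$ meets $S_i$ once if its edge lies in $\gamma_i$, and misses $S_i$ otherwise.

The group $\pi_1(\partial H_1)$ surjects onto $\pi_1(H_1)\cong\pi_1(S^3\setminus\Theta)$, and so onto $\pi_1(S^4\setminus S)$. Take the lift of $\partial\Delta_l$ over $e_l$, for $l=1,2$. By this surjectivity, we can join these two curves to a basepoint by arcs in $\partial\widetilde N$ so that they represent a free basis. Project the arcs to $M$. By Lemma~\ref{lem:Unknot}, the curves $\partial\Delta_1,\partial\Delta_2$ form a $0$-framed unlink. After a homotopy of the arcs we therefore obtain an unknotted $U\subset S^3\setminus R$, and one of its lifts $U_0$ satisfies condition (i).

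The discs of any other lift lie over $e_1+(a,b)$ and $e_2+(a,b)$, for some $(a,b)\neq(0,0)$. Suppose that both edges belong to $\gamma_1\cup\gamma_2$. Then $b$ and $b+3$ both lie in $\{0,1,2,3\}\subset\Z/7$, so $b=0$. It follows that $1+a\in\{0,1\}$ and $2+a\in\{0,2\}$ in $\Z/3$, so $a=0$. This contradiction proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Universal}]
By Proposition~\ref{prop:Two}, we may replace $L$ with $L'$ and so assume that $L$ has two components. Take $U$ from Lemma~\ref{lem:TestTorus} and set $K_L:=R(L)$. Then $M_{K_L}=M(L)$, and we define
$$\phi_i\colon\pi_1(M_{K_L})\xrightarrow{f_*}\pi_1(M)\twoheadrightarrow\pi_1(N_i)\cong G.$$
These epimorphisms satisfy the Ext condition by Lemmas~\ref{lem:Acyclic} and~\ref{lem:Necessary}. They are complementary because $f_*$ is onto and $\pi_1(N_1\cup N_2)\cong\Z$.

An $L$-model of $N_i$ is the same thing as the exterior of a disc for $K_L$ that induces $\phi_i$. By Proposition~\ref{prop:Test}, the epimorphism $\phi_1$ is therefore induced by a disc if and only if $L$ is freely slice. In that case Lemma~\ref{lem:Model} also gives a disc inducing $\phi_2$. The two discs form a sphere with group $\Z$, which is unknotted. This proves (1).

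For (2), suppose that $K_L$ divides an unknotted sphere into discs with exteriors $X_1,X_2$. Use homology with coefficients in $\Q[t^{\pm1}]$. The polynomial $\Delta_T$ is the $21$st cyclotomic polynomial. Hence $H_1(M_{K_L})\cong H_1(M)$ is a plane over the field $\Q[t^{\pm1}]/(\Delta_T)$.

By \cite[Lemma 3.1]{Conway}, the map $H_1(M_{K_L})\to H_1(X_1)\oplus H_1(X_2)$ is an isomorphism. The kernels of its two components are half-dimensional, so they are distinct lines. The map $H_1(M_{K_L})\to H_1(N_2(L))\cong H_1(N_2)$ is also a surjection whose kernel is a line. After renumbering, this line differs from the kernel for $X_1$. Mayer--Vietoris then gives $H_1(X_1\cup N_2(L))=0$.

Consequently the $21$-fold cyclic cover of $X_1\cup N_2(L)$ has first Betti number $1$. Its Euler characteristic is $0$. Surgery on the circle $\{p\}\times S^1$, which generates its first rational homology, turns it into a rational homology sphere of the form $\widetilde X_1\cup Y(L)$. Lemma~\ref{lem:Discs} completes the proof.
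\end{proof}

Statement (2) of Theorem~\ref{thm:Main} does not specify which epimorphism the disc induces. The following proposition removes this ambiguity. It uses the satellites with which Friedl and Teichner showed that the Ext condition can fail \cite[Section 7]{FT}.

\begin{proposition}\label{prop:Pin}
Let $\phi\colon\pi_1(M_K)\twoheadrightarrow G$ satisfy the Ext condition. There is a knot $K^+$, admitting an epimorphism onto $G$ that satisfies the Ext condition, with the following property. If $K^+$ is $G$-homotopy ribbon, then $K$ bounds a disc that induces $\phi$.
\end{proposition}
\begin{proof}
Choose an unlink $\zeta_1\cup\cdots\cup\zeta_r\subset S^3\setminus K$ whose components normally generate $\ker\phi$. Let $C$ be the stevedore knot, which is slice and has Alexander module $\Lambda/(\Delta_C)\neq0$. Let $K^+$ be the satellite obtained by replacing a neighbourhood of each $\zeta_i$ with the exterior $E_C$. There is a degree one map $g\colon M_{K^+}\to M_K$.

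A degree one map is split surjective on homology. For any $\psi\colon\pi_1(M_K)\to G$, Mayer--Vietoris therefore gives
\begin{equation}\label{eq:Satellite}
H_1(M_{K^+};\Z[G]_{\psi g_*})\cong H_1(M_K;\Z[G]_\psi)\oplus\bigoplus_{i\,:\,\psi(\zeta_i)\neq1}\Z[G]/\Z[G]\Delta_C(\psi(\zeta_i)).
\end{equation}
In particular $\phi g_*$ satisfies the Ext condition.

Now let $X^+$ be the exterior of a $G$-homotopy ribbon disc for $K^+$. The $\zeta_i$ are nullhomologous, so each copy of $\pi_1(E_C)$ maps into the free group $G^{(1)}$. Its image has cyclic abelianisation and is therefore cyclic. It follows that the disc induces $\psi g_*$ for some epimorphism $\psi\colon\pi_1(M_K)\twoheadrightarrow G$.

By Lemma~\ref{lem:Necessary}, the epimorphism $\psi g_*$ satisfies the Ext condition. Each summand indexed by $i$ in \eqref{eq:Satellite} has nonzero $\Ext^1$, because $\Z[G]$ is free over $\Z[\langle\psi(\zeta_i)\rangle]\cong\Lambda$. Hence $\psi(\zeta_i)=1$ for all $i$, and $\psi$ factors through $\phi$. Since $G$ is Hopfian, the two differ by an automorphism.

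Glue the exterior of a slice disc for $C$ to $X^+$ along each copy of $E_C$. The resulting manifold $X$ has boundary $M_K$ and Euler characteristic $0$. The group of each added piece is normally generated by a meridian of $C$, and $\pi_1(E_C)$ maps trivially to $\pi_1(X^+)$. So $\pi_1(X)\cong G$, and $X$ is the exterior of a disc that induces $\phi$.
\end{proof}

\section{Disc groups without free subgroups}\label{sec:NoFree}

Throughout this section, $K$ is a knot with $\Delta_K\not\doteq1$, and $X$ is the exterior of a slice disc for $K$. We assume that $\pi:=\pi_1(X)$ has no nonabelian free subgroup, and we write $M:=M_K$.

\subsection{Higher-order Alexander modules}

Let $\pi_r^{(n)}$ be the rational derived series and set $\Gamma_n:=\pi/\pi_r^{(n+1)}$. Thus $\Gamma_0=\Z$ and $\Gamma_1=A\rtimes\Z$, where $A$ is the Alexander module of the disc modulo $\Z$-torsion. Let $\K_n$ be the skew field of fractions of $\Z[\ker(\Gamma_n\to\Z)]$. The skew Laurent polynomial ring $R_n:=\K_n[t^{\pm1}]$ is an Ore localisation of $\Z[\Gamma_n]$. Put
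$$\delta_n:=\dim_{\K_n}H_1(M;R_n),$$
so that $\delta_0=\deg\Delta_K$. We use three known results.

\begin{enumerate}
\item[(a)] The homology of $M$ and of $X$ over $\Z[\Gamma_n]$ is torsion. The image of $H_1(M;R_n)\to H_1(X;R_n)$ has dimension $\delta_n/2$ \cite[Section 2 and Theorem 4.4]{COT}. In particular the image $I$ of $\mathcal A_K$ in $A$ is nonzero.
\item[(b)] Since $I\neq0$, Harvey's monotonicity theorem gives $\delta_n\geq\delta_1\geq\delta_0-2$ for all $n\geq1$ \cite{Harvey}.
\item[(c)] A finitely presented group with infinite cyclic abelianisation and no nonabelian free subgroup is an ascending HNN extension of a finitely generated subgroup \cite{BS}. So, after possibly inverting the meridian $t$, there is a finitely generated $B\leq\pi^{(1)}$ with $tBt^{-1}\subset B$ and $\pi^{(1)}=\bigcup_jt^{-j}Bt^j$.
\end{enumerate}

\begin{lemma}\label{lem:Degree}
We have $\delta_1=0$.
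\end{lemma}
\begin{proof}
Suppose not. By (a) and (b), the space $H_1(\pi^{(1)};\K_n)=H_1(X;R_n)$ is nonzero for every $n\geq1$. By (c), the map $H_1(B;\K_n)\to H_1(\pi^{(1)};\K_n)$ is then nonzero.

Choose generators $g_1,\ldots,g_r$ of $B$, with $g_1$ nontrivial in $A$. For $i\geq2$, map $F_2$ to $\pi$ by sending its generators to $g_1$ and $g_i$. Then $H_1(F_2;\K_n)$ is one-dimensional, and the images of these lines span $H_1(B;\K_n)$. Hence there is an $i$ for which $H_1(F_2;\K_n)\to H_1(\pi^{(1)};\K_n)$ is injective for infinitely many $n$.

For this $i$, let $Q$ be the kernel of $F_2\to\pi/\bigcap_n\pi_r^{(n)}$, and let $w\in Q$. The Fox derivatives of $w$ define a cycle in $H_1(F_2;\K_n)$. It dies in $H_1(\pi^{(1)};\K_n)$, because $w$ maps into $\pi_r^{(n+2)}$. So these derivatives vanish in $\Z[\Gamma_n]$ for infinitely many $n$, and therefore in $\Z[F_2/Q]$. This means that $w\in[Q,Q]$.

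Thus $Q$ is a perfect subgroup of a free group, so it is trivial. Then $g_1$ and $g_i$ generate a free group of rank two, a contradiction.
\end{proof}

\begin{lemma}\label{lem:BS}
The module $I$ is isomorphic to $\Lambda/(t-2)$. The image of $\pi_1(M)$ in $\Gamma_1$ is therefore $H:=I\rtimes\Z\cong BS(1,2)$.
\end{lemma}
\begin{proof}
By (b) and Lemma~\ref{lem:Degree}, we have $\delta_0\leq2$. By (a), the torsion-free group $I$ then has rank one, so $t$ acts on it by a nonzero rational number $\lambda$.

The image $A_B$ of $B$ in $A$ is a finitely generated abelian group. By (c), it contains $\lambda^ja$ for all $j\geq0$ and some nonzero $a\in I$. Hence $\lambda$ is an integer. Being finitely generated over $\Lambda$, the module $I$ is isomorphic to $\Z[1/\lambda]$. Finally, $t-1$ acts surjectively on $\mathcal A_K$ and so on $I$. As $\lambda-1$ is coprime to $\lambda$, this forces $\lambda=2$.
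\end{proof}

\subsection{The Blanchfield pairing}

Write $\Gamma:=\Gamma_1$, and let $\mathcal K$ be the skew field of fractions of $\Z[\Gamma]$. Call an element of $\Z[\Gamma]$ \emph{monic} if it has the form $t^m+\sum_{j<m}a_jt^j$ with $a_j\in\Z[A]$.

\begin{lemma}\label{lem:Monic}
Every element of $H_1(X;\Z[\Gamma])$ is annihilated by a monic element.
\end{lemma}
\begin{proof}
This module is the abelianisation of $\pi_r^{(2)}$. Let $V$ be the image in it of $B\cap\pi_r^{(2)}$. Then $V$ is a quotient of $H_1(B;\Z[A_B])$, so it is finitely generated over the Noetherian ring $\Z[A_B]$. Moreover $tV\subset V$.

For $y\in V$, the submodules generated by $y,ty,\ldots,t^my$ stabilise as $m$ grows. This gives a monic annihilator of $y$. By (c), every element is of the form $t^{-j}y$ with $y\in V$, and conjugating by $t^{-j}$ gives a monic annihilator for it.
\end{proof}

\begin{proposition}\label{prop:Blanchfield}
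The Blanchfield pairing $\operatorname{Bl}\colon H_1(M;\Z[\Gamma])\times H_1(M;\Z[\Gamma])\to\mathcal K/\Z[\Gamma]$ is identically zero.
\end{proposition}
\begin{proof}
We first observe that if $z\in\mathcal K$ satisfies $az\in\Z[\Gamma]$ and $uz\in\Z[\Gamma]$, with $0\neq a\in\Z[A]$ and $u$ monic, then $z\in\Z[\Gamma]$. Indeed, the first condition gives $z=\sum_jz_jt^j$ with $z_j\in\K_1$. If $z\notin\Z[\Gamma]$, we may subtract an element of $\Z[\Gamma]$ and assume that the top coefficient is not in $\Z[A]$. The top coefficient of $uz$ is a conjugate of it by a power of $t$, which contradicts the second condition.

Let $P$ be the kernel of $H_1(M;\Z[\Gamma])\to H_1(X;\Z[\Gamma])$. Since $X$ is acyclic over $\mathcal K$, cycles that bound in $X$ have linking number in $\Z[\Gamma]$. That is, $\operatorname{Bl}(P,P)=0$; compare \cite[Section 6]{CHL}.

Let $y\in H_1(M;\Z[\Gamma])$. By Lemma~\ref{lem:Degree} there is a nonzero $a\in\Z[A]$ with $ay=0$. By Lemma~\ref{lem:Monic} there is a monic $u$ with $uy\in P$. For $q\in P$, the element $\overline{\operatorname{Bl}(q,y)}$ is annihilated on the left by $a$ and by $u$, so it vanishes. As $y$ is arbitrary, $P$ pairs trivially with everything. It follows that for any $y'$, the element $\operatorname{Bl}(y,y')$ is annihilated on the left by $a$ and by $u$, so it vanishes too.
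\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NoFree}]
If $\Delta_K\doteq1$, or if the Ext condition holds over $BS(1,2)$, then $K$ bounds a homotopy ribbon disc with solvable group \cite{FQ,FT}.

Conversely, suppose that $K$ and $X$ are as above. We show that the epimorphism $\pi_1(M)\twoheadrightarrow H$ of Lemma~\ref{lem:BS} satisfies the Ext condition. Let $\mathcal K_H\subset\mathcal K$ be the skew field of fractions of $\Z[H]$. As $\Z[\Gamma]$ is free over $\Z[H]$, the map $\mathcal K_H/\Z[H]\to\mathcal K/\Z[\Gamma]$ is injective. By Proposition~\ref{prop:Blanchfield}, the Blanchfield pairing over $\Z[H]$ is therefore zero. Its adjoint is the composition
$$\overline{H_1(M;\Z[H])}\cong H^2(M;\Z[H])\to\Ext^1_{\Z[H]}(H_1(M;\Z[H]),\Z[H])\cong\Hom_{\Z[H]}(H_1(M;\Z[H]),\mathcal K_H/\Z[H]).$$
Here the middle map comes from the universal coefficient spectral sequence. It is defined because $H_2(M;\Z[H])$ is torsion, and it is onto because $H^3(H;\Z[H])=0$. Hence the Ext group vanishes. This last step is due to Friedl and Teichner \cite{FT}.
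\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NoFree}]
That (2) implies (1) is \cite[Theorem 1.2]{Conway} when $\Delta_K\not\doteq1$. When $\Delta_K\doteq1$, it follows by doubling Freedman's disc.

Assume (1) and $\Delta_K\not\doteq1$. By \cite[Lemma 3.1]{Conway}, the inclusions identify $\mathcal A_K$ with the direct sum of the Alexander modules of the two discs. As $\mathcal A_K$ is $\Z$-torsion free, each of these coincides with the corresponding module $I$. By Lemma~\ref{lem:BS}, each is isomorphic to $\Lambda/(t-2)$ or to $\Lambda/(t^{-1}-2)$. Both types occur because $\Delta_K$ is symmetric. The epimorphisms onto $BS(1,2)$ given by the two discs are those obtained by killing a summand, and we have just shown that they satisfy the Ext condition.
\end{proof}

\end{document}
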